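# Division algebras graded by a finite group over arbitrary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aljadeff, Haile and Karasik determined the invariants of gradings by finite groups on division algebras, assuming characteristic zero and enough central roots of unity. We remove both assumptions and give a necessary and sufficient condition for realizability over an arbitrary field. We deduce the list of finite groups admitting a twisted group algebra that is a division algebra. We also compute, for every finite-dimensional graded simple algebra, the least composition length of a graded form. This decides when a division algebra form exists, and gives the largest Schur index of a form of any graded matrix algebra.

## 1. Introduction

Throughout, $G$ is a finite group. We write $H'$ for the commutator subgroup of $H$, $M(H)$ for its Schur multiplier, and $\zeta_n$ for a primitive $n$-th root of unity. For a left Artinian ring $D$, let $\lambda(D)$ be its length as a left module over itself. Thus $\lambda(D)=1$ exactly when $D$ is a division ring.

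A graded ring $D=\bigoplus_{g\in G}D_g$ is a *graded-division algebra with support $G$* if every $D_g$ is nonzero, every nonzero homogeneous element is invertible, and $D_e$ is finite-dimensional over its centre $L$. Such a ring may have zero divisors.

"Division algebra", without the prefix, means an ordinary division ring that is finite-dimensional over its centre. A faithfully graded division algebra is a graded-division algebra. Indeed, $D_e$ is then a division ring satisfying a polynomial identity, so it is finite-dimensional over $L$ by Kaplansky's theorem.

A graded-division algebra has the following invariants, recalled in §2:

- the degree $d$ of $D_e$ over $L$;
- an action of $G$ on $L$, with kernel $H$;
- a $G$-equivariant homomorphism $\phi_D:M(H)\to L^*$.

### Previous results

Aljadeff, Haile and Karasik [AHK] showed that if $\operatorname{char}L=0$ and $L^G$ contains $\zeta_{\exp G}$, then $H$ is abelian and $\phi_D$ is $G$-invariant. Their main theorem [AHK, Theorem 1.8] is the converse: every abelian normal subgroup $H$, invariant $\phi$ and integer $d\ge1$ come from a division algebra of characteristic zero. Under the same hypotheses on the field, they determine the graded simple algebras that have a division algebra form [AHK, Theorem 1.12].

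They remark that it "seems to be difficult" to determine the groups $H$ for which some twisted group algebra $L^\alpha H$, over an arbitrary field of characteristic zero, is a division algebra. Necessary conditions appear in [AS] and [AH]. When the centre of $L^\alpha H$ is required to equal $L$, the groups were classified by Aljadeff, Haile and Natapov [AH, AHN1, N], and they are all nilpotent.

Aljadeff and Karasik [AK] later characterized, in characteristic zero and with no assumption on roots of unity, the graded simple algebras having a *graded-division* form. This is weaker than having a division algebra form. For fine gradings on complex matrix algebras, [AHN2] studies the index of the universal form and reports an upper bound for $p$-groups due to Aljadeff and Natapov.

### The realization theorem

A *datum* $(H,\ell,\phi,d)$ for $G$ consists of:

- an arbitrary normal subgroup $H$;
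- an arbitrary field $\ell$ with an action of $G/H$, not necessarily faithful;
- a $G$-equivariant homomorphism $\phi:M(H)\to\ell^*$;
- an integer $d\ge1$.

A graded-division algebra $D$ has *type* $(H,\ell,\phi,d)$ if it has invariants $H$ and $d$, and some $G$-equivariant embedding $\ell\to L$ takes $\phi$ to $\phi_D$. Every $D$ has a type, for example with $\ell=L$. A datum is *realizable* if it is the type of a division algebra.

Put $\mu=\phi(M(H))$. Choose a central extension $E$ of $H$ by $\mu$ that induces $\phi$, and put $N=E'$. This gives a central extension of finite groups
$$1\to\mu\to N\to H'\to1,$$
which depends only on $(H,\phi)$; see §2.

**Theorem A.** *A datum $(H,\ell,\phi,d)$ is realizable if and only if one of the following holds.*

- **(C)** *$N$ is cyclic of order $n$, $\operatorname{char}\ell\nmid n$, and $[\ell(\zeta_n):\ell]=|H'|$.*
- **(Q)** *$\operatorname{char}\ell=0$, $N\cong Q_8\times C_n$ with $n$ odd, $4[\ell(\zeta_n):\ell]=|H'|$, and $-1$ is not a sum of two squares in $\ell(\zeta_n)$.*

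If $H$ is abelian, then $N=\mu$ and (C) is automatic. Taking $\ell=\mathbb C$ with the trivial action recovers the realization theorem of [AHK]. Theorem A also covers nonabelian $H$, non-invariant $\phi$, and all characteristics, including those dividing $|G|$.

We deduce it from a quantitative statement. Define
$$B=B_\ell(H,\phi)=\ell\otimes_{\ell[\mu]}\ell[N].$$
This is the group algebra of $N$ with each element of $\mu$ identified with the corresponding scalar. It is a twisted group algebra of $H'$ over $\ell$.

**Theorem B.** *Every datum is the type of some graded-division algebra. The minimum of $\lambda(D)$ over all $D$ of that type equals $\lambda(B)$. In particular, the minimum is independent of $G$ and $d$.*

### The groups that occur

Let $k$ be a field. Call a pair $(n,m)$ with $m\mid n$ *$k$-admissible* if
$$\operatorname{char}k\nmid n\qquad\text{and}\qquad[k(\zeta_n):k(\zeta_m)]=n/m.$$
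The kernel of $(\mathbb Z/n)^*\to(\mathbb Z/m)^*$ has order $\frac nm\prod_{p\mid n,\,p\nmid m}(1-\frac1p)$. So admissibility forces $n$ and $m$ to have the same prime divisors, and for $k=\mathbb Q$ this is also sufficient.

For such a pair, let $\mathcal C(n,m)$ be the class of groups with a presentation
$$\langle z,x_1,\dots,x_r\mid z^{n/m}=1,\ \ x_izx_i^{-1}=z^{a_i},\ \ x_i^{q_i}=z^{b_i},\ \ x_ix_jx_i^{-1}=z^{c_{ij}}x_j\rangle. \tag{1}$$
Here the parameters are integers, $q_i\ge1$, $a_i\equiv1\pmod m$, and $(c_{ij})$ is an alternating matrix whose entries generate $\mathbb Z/n$. With $s_j=1+a_j+\dots+a_j^{q_j-1}$, we require the following congruences for all $i,j,l$, **modulo $n$** rather than modulo $n/m$:
$$a_i^{q_i}\equiv1,\qquad (a_i-1)b_j\equiv c_{ij}s_j,\qquad (a_i-1)c_{jl}+(a_j-1)c_{li}+(a_l-1)c_{ij}\equiv0. \tag{2}$$
Different parameters may give isomorphic groups. Let $V_4=C_2\times C_2$.

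**Theorem C.** *A finite group $H$ admits a twisted group division algebra $L^\alpha H$ over some field $L\supseteq k$ if and only if, for some $k$-admissible pair $(n,m)$, one of the following holds.*

1. *$H\in\mathcal C(n,m)$.*
2. *$H\cong V_4\rtimes H_0$, where $H_0\in\mathcal C(n,m)$ has image of order $3$ in $\operatorname{Aut}V_4$. Moreover $\operatorname{char}k=0$, $n$ is odd, and $-1$ is not a sum of two squares in $k(\zeta_n)$.*

The answer to the question raised in [AHK] can also be stated intrinsically. Call a finite $p$-group $P$ *liftable* if it is abelian, or if $P'$ is cyclic and the restriction $H^2(P,\mathbb F_p)\to H^2(P',\mathbb F_p)$ is nonzero.

**Corollary D.** *The finite groups admitting a twisted group division algebra in characteristic zero are exactly:*

1. *the nilpotent groups $H_0$ all of whose Sylow subgroups are liftable;*
2. *the groups $V_4\rtimes H_0$, where $H_0$ is as in item 1 and has image of order $3$ in $\operatorname{Aut}V_4$, and every prime $p$ dividing $|H_0'|$ is odd, with $2$ of odd order modulo $p$.*

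### Forms of graded simple algebras

Let $\Omega\supseteq k$ be algebraically closed, and let $A$ be a finite-dimensional $G$-graded simple $\Omega$-algebra. Then $A\cong M_s(\Omega^\alpha H)$ for a subgroup $H\le G$, graded by $\deg(x_he_{ij})=g_i^{-1}hg_j$ for some $g_1,\dots,g_s\in G$ [BSZ; EK, §2.1].

A *form* of $A$ is a graded algebra $\mathcal R$ over a field $K\supseteq k$ such that $\mathcal R\otimes_K\widetilde\Omega\cong A\otimes_\Omega\widetilde\Omega$ as graded algebras. Here $\widetilde\Omega$ is some algebraically closed common extension of $K$ and $\Omega$ over $k$.

Let $\phi:M(H)\to\Omega^*$ correspond to $\alpha$, let $\mu$ be its image, and put $\ell=k(\mu)$. Define
$$f(y)=\#\{i:g_i\in Hy\},\qquad d=\gcd\{f(y):y\in G\}.$$
Following [AK, §2], let $S$ be the group of those $g\in N_G(H)$ for which

- $f(gy)=f(y)$ for all $y\in G$, and
- there is $\sigma_g\in\operatorname{Gal}(\ell/k)$ with $\phi(g\cdot w)=\sigma_g\phi(w)$ for all $w\in M(H)$.

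**Theorem E.** *The minimum of $\lambda(\mathcal R)$ over all forms $\mathcal R$ of $A$ is*
$$\frac{s}{d\,[S:H]}\;\lambda\big(B_\ell(H,\phi)\big).$$
*Consequently:*

1. *$A$ has a division algebra form if and only if all $g_i$ lie in one coset $Sy$ and (C) or (Q) holds.*
2. *If $A$ is a matrix algebra, the largest Schur index of a form is $d\,[S:H]\sqrt{|H|}\,/\,\lambda(B_\ell(H,\phi))$.*

The use of a free presentation together with Moody's theorem comes from [AHK], who credit the case $H=1$ to Rosset and Brown. The additional step here is to absorb the whole finite group $N$ into the coefficient ring. The remaining group is then torsion-free for every $H$, and the problem reduces to the finite-dimensional algebra $B$.

## 2. Preliminaries

### Central extensions

Write $H=\Phi/R$ with $\Phi$ free. Put
$$W=\Phi'/[\Phi,R],\qquad M(H)=(R\cap\Phi')/[\Phi,R],$$
the second equality being Hopf's formula. Then $M(H)$ is finite and central in $W$, with quotient $H'$.

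Let $1\to Z\to E\to H\to1$ be a central extension. A lift $\Phi\to E$ kills $[\Phi,R]$ and induces a surjection $W\to E'$. This surjection does not depend on the lift, because two lifts differ by a homomorphism to $Z$. Its restriction $\phi_E:M(H)\to Z$ is the map in the universal coefficient theorem, and
$$E'\cong W/\ker\phi_E,\qquad E'\cap Z=\phi_E(M(H)). \tag{3}$$
These constructions are independent of the presentation and natural under isomorphisms of extensions. By the universal coefficient theorem, every homomorphism $M(H)\to Z$ equals $\phi_E$ for some $E$.

In the notation of §1, therefore,
$$N=W/\ker\phi,\qquad B=\ell[W]/(w-\phi(w):w\in M(H)). \tag{4}$$

An extension with $Z\le E'$ is called a *stem extension*. By (3), the pairs $(N,\mu)$ arising from maps $\phi:M(H)\to\ell^*$ are exactly the pairs $(E',Z)$ coming from stem extensions with $Z$ embedded in $\ell^*$.

### The invariants

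Let $D$ be a graded-division algebra with support $G$, and choose nonzero $u_g\in D_g$. Conjugation by the $u_g$ defines an action of $G$ on $L$. Let $H$ be its kernel. The field $K=L^G$ is central in $D$, and $L/K$ is Galois with group $G/H$. So $D$ is finite-dimensional over $K$.

By Skolem–Noether, for each $h\in H$ there is a nonzero $x_h\in D_h$ centralizing $D_e$, unique up to $L^*$. As in [AHK], we obtain
$$C_D(D_e)=\bigoplus_{h\in H}Lx_h=L^\alpha H,\qquad \bigoplus_{h\in H}D_h=D_e\otimes_LL^\alpha H. \tag{5}$$
The group $E_D=\bigcup_hL^*x_h$ is a central extension of $H$ by $L^*$, and we set $\phi_D=\phi_{E_D}$. Conjugation by $u_g$ is an automorphism of this extension, so $\phi_D$ is $G$-equivariant by naturality.

## 3. Proof of Theorem B

### 3.1. The lower bound

Let $D$ have type $(H,\ell,\phi,d)$. By (4), the map $W\to E_D$ induces a homomorphism of $\ell$-algebras $B\to L^\alpha H$. It sends a basis of $B$ indexed by $H'$ to nonzero elements of the distinct components $D_h$, $h\in H'$. Hence it is injective, and
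$$\bigoplus_{h\in H'}D_h\cong D_e\otimes_\ell B$$
as right $B$-modules.

The ring $D$ is a direct sum of left translates of this module, so it is a nonzero free right $B$-module. Thus $I\mapsto DI$ preserves strict inclusions between left ideals of $B$. This gives $\lambda(D)\ge\lambda(B)$.

### 3.2. A length lemma

A *crossed product* $B*\Lambda$ is a $\Lambda$-graded ring with identity component $B$ and a unit $u_\gamma$ in every component. Let $G_0$ denote the Grothendieck group of finitely generated left modules.

**Moody's induction theorem** [M; CW]. *Let $B$ be left Noetherian and let $\Lambda$ be finitely generated and abelian-by-finite. Then $G_0(B*\Lambda)$ is generated by the images, under induction, of the groups $G_0(B*\Lambda_0)$ with $\Lambda_0\le\Lambda$ finite.*

**Lemma 1.** *Let $B$ be any left Artinian ring, and let $\Lambda$ be finitely generated, abelian-by-finite and torsion-free. Let $\Sigma$ be a central multiplicative subset of $\mathcal A=B*\Lambda$ such that $D=\Sigma^{-1}\mathcal A$ is left Artinian. Then $\lambda(D)\le\lambda(B)$.*

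*Proof.* The functor $X(V)=\Sigma^{-1}(\mathcal A\otimes_BV)$ is exact. By Moody's theorem, $G_0(B)\to G_0(\mathcal A)$ is onto. Every finitely generated $D$-module is the localization of a finitely generated $\mathcal A$-module. Hence the classes $[X(V)]$, with $V$ simple, generate $G_0(D)$. This group is free abelian on the simple $D$-modules.

The group $\Lambda$ permutes the isomorphism classes of simple $B$-modules by $V\mapsto u_\gamma B\otimes_BV$. Since $\mathcal A\otimes_Bu_\gamma B\cong\mathcal A$ as $(\mathcal A,B)$-bimodules, $X(V)$ depends only on the orbit of $V$.

As a $B$-module, $X(V)$ is the sum of the submodules $\sigma^{-1}(u_\gamma\otimes V)$, for $\sigma\in\Sigma$ and $\gamma\in\Lambda$. It is therefore semisimple, with all constituents in the orbit of $V$. So the $D$-modules $X(V)$ belonging to different orbits have no composition factor in common.

Suppose $X(V)\neq0$, and let $Y$ be one of its composition factors. Write $[Y]$ as an integer combination of classes $[X(V_j)]$, one for each orbit. Project this relation onto the span of the composition factors of $X(V)$. We get $[Y]=a[X(V)]$ for an integer $a$, so $X(V)$ has length one.

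Thus $X$ takes each simple module to a simple module or to zero. Apply $X$ to a composition series of $B$. ∎

### 3.3. The construction for $d=1$

Let $F$ be the free group on $y$ and the symbols $v_g$, $g\in G$. Map $F$ onto $G$ by $y\mapsto e$ and $v_g\mapsto g$. Let $R$ be the kernel and $\Phi$ the preimage of $H$, so that $H=\Phi/R$ is a free presentation. The group
$$\Gamma=F/[\Phi,R]$$
has normal subgroups $M=M(H)$, $W$ and $T=R/[\Phi,R]$, with $M=W\cap T$. Conjugation on $M$ is the natural action of $G$ on $M(H)$.

Let $\Gamma$ act on $\ell$ through $G$. Form the skew group ring $\ell\rtimes\Gamma$ and put
$$\mathcal A=(\ell\rtimes\Gamma)/(w-\phi(w):w\in M).$$
Because $\phi$ is equivariant, the kernel $I$ of $\ell[M]\to\ell$ is stable under conjugation by $\Gamma$. The ideal we have factored out is therefore $\bigoplus_\gamma I\gamma$, with $\gamma$ running over a transversal of $M$.

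Hence any transversal of $M$ is an $\ell$-basis of $\mathcal A$. For every normal subgroup $\Gamma_1\supseteq M$, the ring $\mathcal A$ is a crossed product of $\Gamma/\Gamma_1$ over the $\ell$-span of $\Gamma_1$. We use this for $\Gamma_1=T$ and for $\Gamma_1=W$.

**The grading.** Since $\Gamma/T=G$, the ring $\mathcal A$ is $G$-graded, with $\mathcal A_e$ spanned by $T$. The group $T$ is finitely generated and central in $\Phi/[\Phi,R]$. Also $T/M$ embeds in the free abelian group $\Phi/\Phi'$. So $T=M\times T_0$ with $T_0$ free abelian, and $\mathcal A_e=\ell[T_0]$ is a Laurent polynomial ring. Let $L$ be its fraction field.

The group $G$ acts on $\mathcal A_e$ by conjugation. The set $\Sigma=\mathcal A_e^G\setminus\{0\}$ is central in $\mathcal A$. Every nonzero $a\in\mathcal A_e$ divides $\prod_gg(a)\in\Sigma$. Consequently $D=\Sigma^{-1}\mathcal A$ is a graded-division algebra with support $G$ and $D_e=L$. The inclusion $\ell\subseteq L$ is equivariant.

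**The kernel of the action.** The group $H$ acts trivially on $\ell$ and on $T$, hence on $L$. To see that the kernel is no larger, map $F$ to $\mathbb Z[G/H]\rtimes G/H$ by
$$y\mapsto(1,e),\qquad v_g\mapsto(0,gH).$$
The image of $\Phi$ is abelian, so this map kills $\Phi'$. It sends $v_gyv_g^{-1}$ to the basis element $gH$ of $\mathbb Z[G/H]$. If $g\notin H$, then $y$ and $v_gyv_g^{-1}$ therefore lie in different cosets of $M$ in $T$. They are distinct in $L$, so $g$ acts nontrivially.

**The map $\phi_D$.** The homomorphism $\Phi\to\Gamma\to D^*$ takes values in $E_D$ and lifts $\Phi\to H$. It induces $\phi$ on $M$ by the definition of $\mathcal A$. Thus $D$ has type $(H,\ell,\phi,1)$.

**The length.** By (4), the span of $W$ is $B$. Hence $\mathcal A=B*(F/\Phi')$. The group $F/\Phi'$ is finitely generated and abelian-by-finite.

It is also torsion-free. This is a theorem of Higman, and we recall the proof. Suppose $v\in F$ has finite order modulo $\Phi'$. The group $F_1=\langle v,\Phi\rangle$ is free, and $\Phi'\le F_1'\le\Phi$ because $F_1/\Phi$ is cyclic. Since $F_1/F_1'$ is torsion-free, $v\in F_1'\le\Phi$. Since $\Phi/\Phi'$ is torsion-free, $v\in\Phi'$.

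Lemma 1 now gives $\lambda(D)\le\lambda(B)$.

### 3.4. Arbitrary $d$

Keep the algebra $D$ just constructed and put $K=L^G$. Let $\Lambda=\mathbb Z^d\rtimes\mathbb Z$, with the generator of $\mathbb Z$ permuting the coordinates cyclically. This group satisfies the hypotheses of Lemma 1. Its group algebra is
$$K[\Lambda]=K[t_1^{\pm1},\dots,t_d^{\pm1}][x^{\pm1};\tau],$$
where $\tau$ permutes the $t_i$ cyclically.

Invert the nonzero elements of the central subring $K[t_1^{\pm1},\dots,t_d^{\pm1}]^\tau[x^{\pm d}]$, and let $K_1$ be the fraction field of that subring. The result is the cyclic algebra
$$\Delta=\big(K(t_1,\dots,t_d,x^d)/K_1,\ \tau,\ x^d\big),$$
which is central simple of degree $d$ over $K_1$.

Grade $\widetilde D=D\otimes_K\Delta$ by placing $\Delta$ in degree $e$. The rings $\widetilde D_e=L\otimes_K\Delta$ and $\widetilde D$ are finite-dimensional over $K_1$. They are central localizations of $L[\Lambda]$ and $D[\Lambda]$ respectively. By Lemma 1, $\widetilde D_e$ is a division ring and $\lambda(\widetilde D)\le\lambda(D)\le\lambda(B)$.

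The centre of $\widetilde D_e$ is $L\otimes_KK_1$, and its degree is $d$. The group $G$ acts on this centre with kernel $H$. The elements $x_h\otimes1$ centralize $\widetilde D_e$, so $\phi_{\widetilde D}=\phi$. Thus $\widetilde D$ has type $(H,\ell,\phi,d)$. Together with §3.1, this proves Theorem B. ∎

## 4. Proof of Theorem A

By Theorem B, it suffices to show that $B$ is a division algebra exactly when (C) or (Q) holds. Restrictions of this shape on $N$ go back to [AS], and are used in [AHK, §2] together with Amitsur's classification of finite subgroups of division rings. We give a direct argument valid in all characteristics.

Regard $N$ as a subgroup of $B^*$. Elements in distinct cosets of $\mu$ are linearly independent over $\ell$.

**The cyclic case.** Suppose $N=\langle z\rangle$ has order $n$ and $|\mu|=m$. Put $\zeta=z^{n/m}\in\ell$. Then
$$B\cong\ell[X]/(X^{n/m}-\zeta).$$
If this is a field, then $z$ is a primitive $n$-th root of unity in it. So $\operatorname{char}\ell\nmid n$ and $B=\ell(\zeta_n)$ has degree $n/m=|H'|$, which is (C).

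Conversely, assume (C). Since $(\mathbb Z/n)^*\to(\mathbb Z/m)^*$ is onto, there is a primitive $n$-th root $\xi$ with $\xi^{n/m}=\zeta$. The surjection $B\to\ell(\xi)$ is an isomorphism by comparing dimensions.

**The quaternion case.** Suppose $\operatorname{char}\ell=0$ and $N=Q_8\times C_n$ with $n$ odd. As $\mu$ is central, $|\mu|=\epsilon m$ with $\epsilon\in\{1,2\}$ and $m\mid n$. We have $|H'|=8n/(\epsilon m)$ and $[\ell(\zeta_n):\ell]\le n/m$. So the degree condition in (Q) says precisely that $\epsilon=2$ and $[\ell(\zeta_n):\ell]=n/m$.

If $\epsilon=2$, then
$$B\cong(-1,-1)_\ell\otimes_\ell\ell[X]/(X^{n/m}-\zeta)$$
for a primitive $m$-th root of unity $\zeta$. By the cyclic case, this is a division algebra exactly when $[\ell(\zeta_n):\ell]=n/m$ and $\ell(\zeta_n)$ does not split $(-1,-1)$. The latter means that $-1$ is not a sum of two squares in $\ell(\zeta_n)$.

**There are no other cases.** Suppose $B$ is a division algebra. We show that $N$ is cyclic, or that we are in the quaternion case with $\epsilon=2$.

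Let $x\in N$ have prime order $p$. Since $x\ne1$ and $x^p=1$, we have $1+x+\dots+x^{p-1}=0$. If $x\notin\mu$, these terms would be linearly independent. So every element of prime order lies in the central cyclic group $\mu$. In particular, each nontrivial Sylow subgroup of $N$ has a unique subgroup of prime order, and is therefore cyclic or generalized quaternion.

Let $P$ be a nontrivial Sylow $p$-subgroup with $p$ odd. Its normalizer induces on the cyclic group $P$ a group of automorphisms of order prime to $p$. These automorphisms fix the elements of order $p$, and the automorphisms with that property form a $p$-group. So the normalizer centralizes $P$. By Burnside's transfer theorem, $N$ has a normal $p$-complement.

Intersecting these complements over all odd $p$ gives a normal Sylow $2$-subgroup $U$ with $N/U$ cyclic. Hence $N=U\rtimes C$ with $C$ cyclic of odd order.

Recall that $N=E'$. A characteristic cyclic subgroup of $N$ is normal in $E$ and has abelian automorphism group, so it is central in $N$. If $U$ is cyclic, it follows that $N$ is cyclic. A generalized quaternion group of order at least $16$ has a characteristic cyclic subgroup that is not central. So the only other possibility is $U=Q_8$.

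In that case $U\cap\mu=\{\pm1\}$ has order two, and $U$ spans a quaternion division algebra $(-1,-1)_\ell$. Thus $-1$ is not a sum of two squares in $\ell$. This forces $\operatorname{char}\ell=0$. It also forces $\zeta_3\notin\ell$, because $-1=\zeta_3^2+(\zeta_3^2)^2$. Elements of order $3$ would lie in $\mu$, so $3\nmid|C|$. Since $|\operatorname{Aut}Q_8|=24$, the group $C$ centralizes $U$, and $N=Q_8\times C$. ∎

**Remark.** The assertion about the centre in [AHK, Theorem 1.8] also extends. Let $D$ be any realization and put $L_1=Z(L^\alpha H)$. By (5), $G/H$ acts faithfully on the field $L_1$ with fixed field $Z(D)$. Hence $[Z(D):L^G]=[L_1:L]$. So $Z(D)\subseteq D_e$ exactly when $L_1=L$, that is, when $\phi$ is nondegenerate.

## 5. Proofs of Theorem C and Corollary D

In the next two lemmas, $m\mid n$ and the two integers have the same prime divisors.

**Lemma 2.** *A group $H$ lies in $\mathcal C(n,m)$ if and only if it has a stem extension $H=E/Z$ with $E'\cong C_n$ and $|Z|=m$. Such a group $E$ is nilpotent.*

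*Proof.* This is Schreier's classical description of extensions with abelian quotient. Let $(1')$ denote the presentation (1) with $z^n=1$ in place of $z^{n/m}=1$. Consider the substitution
$$\theta_i:\quad z\mapsto z^{a_i},\qquad x_j\mapsto z^{c_{ij}}x_j.$$
Applied to the relation $x_j^{q_j}=z^{b_j}$, it gives
$$z^{c_{ij}s_j+b_j}=z^{a_ib_j}.$$
Applied to $x_jx_l=z^{c_{jl}}x_lx_j$, it gives
$$z^{c_{ij}+a_jc_{il}+c_{jl}}=z^{a_ic_{jl}+c_{il}+a_lc_{ij}}.$$
When $z$ has order $n$, these are the second and third congruences in (2).

Given $E$, write $E'=\langle z\rangle$ and lift a basis of the abelian group $E/E'$ to elements $x_i$. This gives a presentation $(1')$ of $E$, in which $\theta_i$ is conjugation by $x_i$. Also $x_i^{q_i}$ commutes with $z$. Hence (2) holds. Centrality of $Z=\langle z^{n/m}\rangle$ gives $a_i\equiv1\pmod m$. The group $E'$ is generated by the $z^{c_{ij}}$ and the $z^{a_i-1}$. Every prime divisor of $n$ divides each $a_i-1$, so the $c_{ij}$ generate $\mathbb Z/n$. Finally, $[E,\langle z^t\rangle]\le\langle z^{tm}\rangle$ for every $t$, and $n$ divides a power of $m$. So $E$ is nilpotent.

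Conversely, take parameters satisfying the stated conditions. Start with $E_0=\langle z\rangle\cong C_n$. Suppose the group $E_{i-1}$ presented by $(1')$ on $z,x_1,\dots,x_{i-1}$ has order $nq_1\cdots q_{i-1}$.

By the calculation above, $\theta_i$ is an endomorphism of $E_{i-1}$. It is onto because $a_i$ is a unit modulo $n$, so it is an automorphism. It fixes $z^{b_i}$ because $(a_i-1)b_i\equiv0$. Moreover $\theta_i^{q_i}$ fixes $z$, and
$$\theta_i^{q_i}(x_j)=z^{c_{ij}s_i}x_j=z^{(1-a_j)b_i}x_j=z^{b_i}x_jz^{-b_i}.$$
These are the conditions for the existence of a cyclic extension $E_i$ of $E_{i-1}$, of index $q_i$, in which $x_i$ induces $\theta_i$ and $x_i^{q_i}=z^{b_i}$.

In $E=E_r$ we have $E'=\langle z\rangle\cong C_n$. The subgroup $\langle z^{n/m}\rangle$ is central, and the quotient by it is the group (1). ∎

**Lemma 3.** *Let $n$ be odd. A group $H$ has a stem extension $H=E/Z$ with $E'\cong Q_8\times C_n$ and $|Z|=2m$ if and only if $H\cong V_4\rtimes H_0$, where $H_0\in\mathcal C(n,m)$ has image of order $3$ in $\operatorname{Aut}V_4$.*

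*Proof.* Given $E$, the subgroup $U=Q_8$ of $E'$ is normal in $E$. The image $J$ of $E$ in $\operatorname{Aut}U\cong S_4$ satisfies $J'=\operatorname{Inn}U\cong V_4$. The subgroups of $S_4$ containing this $V_4$ have orders $4,8,12,24$, and their commutator subgroups have orders $1,2,4,12$. So $J=A_4$.

The map $E\to A_4$ factors through $H$. It takes the normal subgroup $UZ/Z\cong V_4$ isomorphically onto $A_4'$. The preimage $H_0\le H$ of a subgroup of order $3$ is therefore a complement to $UZ/Z$, acting as stated. Finally, $E/U$ is a stem extension of $H_0\cong E/UZ$, with commutator subgroup $C_n$ and kernel of order $m$. By Lemma 2, $H_0\in\mathcal C(n,m)$.

Conversely, write $H_0=E_0/Z_0$ as in Lemma 2. Lift the action on $V_4$ to an action on $Q_8$ through a group of order $3$. Take $E=Q_8\rtimes E_0$ and $Z=\{\pm1\}\times Z_0$. Then $Z$ is central, $E/Z\cong H$, and $E'=Q_8\times E_0'$. ∎

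*Proof of Theorem C.* Take $G=H$. A twisted group division algebra over $L\supseteq k$ realizes a datum $(H,k(\mu),\phi,1)$. Conversely, by (5), a realization of such a datum is a twisted group division algebra over an extension of $k$.

By Theorem A and §2, such an algebra exists exactly when $H$ has a stem extension $E/Z$ of one of the following two kinds, with $(n,m)$ $k$-admissible:

- $E'\cong C_n$ and $|Z|=m$;
- $E'\cong Q_8\times C_n$ and $|Z|=2m$, where $\operatorname{char}k=0$, $n$ is odd, and $-1$ is not a sum of two squares in $k(\zeta_n)$.

In both cases $Z$ is cyclic and $k(\mu)=k(\zeta_m)$. Now apply Lemmas 2 and 3. ∎

*Proof of Corollary D.* Take $k=\mathbb Q$. Let $H_0=E/Z$ be as in Lemma 2. Since $E$ is nilpotent, $H_0$ is the direct product of the quotients $P=E_p/Z_p$ of Sylow subgroups, and each $P'$ is cyclic.

If $P$ is nonabelian, then $p\mid n$, so $Z_p\ne1$. The group $E_p/Z_p^p$ is a central extension of $P$ by $C_p$ in which the preimage of $P'$ is cyclic. Its restriction to $P'$ does not split, so $P$ is liftable.

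Conversely, let $P$ be nonabelian and liftable. A class with nonzero restriction gives a central extension $E_p$ of $P$ by $C_p$ that does not split over the cyclic group $P'$. The preimage $Y$ of $P'$ is then cyclic. Since $E_p'\le Y$ maps onto $P'\ne1$, we have $E_p'=Y$.

Given $H_0$ as in item 1, take the product of these extensions and of the abelian Sylow subgroups of $H_0$. Lemma 2 shows that $H_0\in\mathcal C(n,m)$, where $m$ is the product of the primes dividing $|H_0'|$ and $n=m|H_0'|$.

It remains to interpret the condition on sums of squares. The algebra $(-1,-1)_{\mathbb Q}$ is ramified exactly at $2$ and $\infty$. For odd $n>1$, the field $\mathbb Q(\zeta_n)$ is totally imaginary, and its local degrees at $2$ equal the order of $2$ modulo $n$. By the local–global principle, the algebra remains nonsplit exactly when that order is odd. Equivalently, $2$ has odd order modulo every prime dividing $n$. For $n=1$ the algebra is nonsplit and this condition is vacuous. The corollary follows from Theorem C. ∎

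## 6. Proof of Theorem E

Let $D$ be a graded-division algebra supported on a subgroup of $G$, and let $\mathbf y\in G^r$. Write $M_r(D)(\mathbf y)$ for the matrix ring graded by $\deg(ae_{ij})=y_i^{-1}\deg(a)y_j$. We use the graded Wedderburn theorem and its uniqueness statement [EK, §2.1], in the following form.

- **(W1)** Every finite-dimensional graded simple algebra over a field is isomorphic to some $M_r(D)(\mathbf y)$.
- **(W2)** Over an algebraically closed field, the algebras described by two triples $(H,\phi,f)$ as in §1 are isomorphic exactly when the triples are conjugate under $G$. Here $x\in G$ conjugates $H$ and $\phi$, and replaces $f$ by $y\mapsto f(x^{-1}y)$.

**Lemma 4.** *Let $D$ have support $S_1$ and invariants $L,H_1,\phi_D,d_1$. Put $K=L^{S_1}$, and embed $L$ in an algebraically closed field $\widetilde\Omega$. Then $M_r(D)(\mathbf y)\otimes_K\widetilde\Omega$ has triple $(H_1,\phi_D,f_1)$, where*
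$$f_1(y)=d_1\cdot\#\{j:y_j\in S_1y\}. \tag{6}$$

*Proof.* The group $S_1/H_1$ permutes the primitive idempotents of $L\otimes_K\widetilde\Omega$ simply transitively. Let $\varepsilon$ be the idempotent belonging to the chosen embedding. By (5),
$$\varepsilon(D\otimes_K\widetilde\Omega)\varepsilon\cong M_{d_1}(\widetilde\Omega)\otimes\widetilde\Omega^\alpha H_1.$$
Let $\varepsilon_{ab}$ be the matrix units of the first factor. They have degree $e$.

As $t,t'$ run over a transversal of $H_1$ in $S_1$, the elements $u_t^{-1}\varepsilon_{ab}u_{t'}$ form a full system of matrix units in $D\otimes_K\widetilde\Omega$. Hence
$$x_h\,e_{(t,a),(t',b)}\longmapsto u_t^{-1}x_h\varepsilon_{ab}u_{t'}$$
identifies $D\otimes_K\widetilde\Omega$ with a graded matrix algebra over $\widetilde\Omega^\alpha H_1$ whose tuple contains each $t$ exactly $d_1$ times. For $M_r(D)(\mathbf y)$, the tuple consists of the products $ty_j$, each taken $d_1$ times. This gives (6). ∎

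**Lower bound.** Let $\mathcal R$ be a form of $A$ over $K$. Extending scalars shows that $\mathcal R$ is graded simple and that $Z(\mathcal R)\cap\mathcal R_e=K$. By (W1), $\mathcal R=M_r(D)(\mathbf y)$, and $K=L^{S_1}$ in the notation of Lemma 4. Choose a $K$-embedding of $L$ in $\widetilde\Omega$.

Conjugating the grading of $D$ by $x\in G$, and replacing each $y_j$ by $xy_j$, does not change $\mathcal R$. By (W2) and Lemma 4, we may therefore assume $(H_1,\phi_D,f_1)=(H,\phi,f)$.

Now $\ell=k(\mu)\subseteq L$, and $S_1$ acts on $\ell$ by $k$-automorphisms for which $\phi$ is equivariant. Together with (6), this gives
$$S_1\le S,\qquad d_1\mid d,\qquad s=r\,d_1[S_1:H].$$
The algebra $D$ has type $(H,\ell,\phi,d_1)$ for the group $S_1$. By Theorem B,
$$\lambda(\mathcal R)=r\,\lambda(D)\ge\frac{s}{d\,[S:H]}\,\lambda(B).$$

**Attainment.** Each $\sigma_g$ is unique, because $\mu$ generates $\ell$ over $k$. These automorphisms define an action of $S/H$ on $\ell$, making $(H,\ell,\phi,d)$ a datum for $S$. Theorem B gives an algebra $D$ of this type with $\lambda(D)=\lambda(B)$. The field $K=L^S$ contains $k$.

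Choose a tuple $\mathbf y$ with $f(y)/d$ entries in each coset $Sy$. Its length is $r=s/(d[S:H])$. Embed $L$ and $\Omega$, over $\ell$, in a common algebraically closed field. By Lemma 4 and (W2), $M_r(D)(\mathbf y)$ is a form of $A$. Its length is $r\lambda(B)$.

**Consequences.** We have $r=1$ exactly when $f$ is supported on one coset of $S$. So assertion 1 follows from §4. If $A$ is a matrix algebra, each form $\mathcal R$ is central simple of degree $s\sqrt{|H|}$, and its index is this degree divided by $\lambda(\mathcal R)$. This gives assertion 2. ∎

## 7. Examples

**A non-nilpotent kernel.** Let $H=A_4$ and let $\phi$ be the nontrivial character of $M(A_4)\cong C_2$. Then $N=\mathrm{SL}_2(3)'=Q_8$, and (Q) holds over $\mathbb R$. So every finite group with a normal subgroup $A_4$ grades a division algebra over $\mathbb R$ with $H=A_4$, for every $d$.

The case $G=A_4$, $d=1$ is explicit. Let $\sigma$ be the automorphism $i\mapsto j\mapsto ij$ of Hamilton's quaternions $\mathbb H$. The division ring of fractions of $\mathbb H[x;\sigma]$ is a twisted group algebra of $A_4$ over $\mathbb R(x^3)$, with basis $\{1,i,j,ij\}\cdot\{1,x,x^2\}$.

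**Dependence on the characteristic.** Let $H$ be dihedral of order $2^a\ge8$. Then $M(H)\cong C_2$, and its nontrivial character gives $N\cong C_{2^{a-1}}$. Condition (C) holds over $\mathbb Q$ for every $a$, and over $\mathbb F_3$ for $a=3$. For $a\ge4$ it fails in every positive characteristic. There cyclotomic extensions are cyclic, whereas $(\mathbb Z/2^{a-1})^*$ is not.

**A non-invariant $\phi$.** Let $G=C_3\wr C_2$ and $H=C_3\times C_3$. The quotient $G/H$ inverts each nontrivial character $\phi$ of $M(H)$, so [AHK, Theorem 1.8] does not apply. Letting $G/H$ act on $\ell=\mathbb C$ by complex conjugation gives a datum, which is realizable by Theorem A.
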